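\documentclass{scrarticle}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,bbm,tikz-cd}
\usepackage[colorlinks=true,linkcolor=teal,citecolor=teal]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Construction}[Theorem]{Construction}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\gf}{\mathfrak{gf}}
\newcommand{\uM}{\underline{M}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\KI}{K_{\infty}}
\newcommand{\FI}{F_{\infty}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\an}{\mathrm{an}}
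\newcommand{\mot}{\mathrm{mot}}
\newcommand{\lau}{(\!(1/t)\!)}
\newcommand{\pow}{[\![1/t]\!]}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\pp}{pp}

\title{Intermediate Jacobians of $A$-motives\\ and Taelman units}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}\textsc{Abstract}\end{center}
Gazda has matched $A$-motivic cohomology with Taelman's unit and class modules for those $A$-motives of negative weights that have an effective dual, have good reduction everywhere and are rigid analytically trivial. We remove these three hypotheses. To every $A$-motive of negative weights over a global function field we attach an Anderson module over the ring of integers, in general not abelian, whose Taelman modules compute the $A$-motivic cohomology. The condition on the weights is optimal: when it fails, no Anderson module represents the regulated extensions. For an abelian module with bad reduction, the construction selects an integral model, which we describe.

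\tableofcontents

\section{Introduction}
Let $H$ be a torsion-free integral mixed Hodge structure with negative weights. Carlson's formula \cite{carlson} identifies the extensions of $\mathbb Z$ by $H$ with the points of an intermediate Jacobian:
\[
\Ext^1_{\mathrm{MHS}}(\mathbb Z,H)\cong H_{\mathbb C}/(F^0H_{\mathbb C}+H_{\mathbb Z}).
\]
If $H$ is the first homology of an abelian variety, the right-hand side is that variety. In general it is not algebraic, and no Barsotti--Weil formula is expected for an arbitrary motive over a number field. We show that function fields behave differently. There, the intermediate Jacobian is algebraic for every motive of negative weights, and it is defined over the ring of integers.

Fix a finite field $\bF$ of order $q$, a smooth projective geometrically irreducible curve over $\bF$ with function field $K$, and a closed point $\infty$. Let $A\subset K$ be the ring of functions regular outside $\infty$, and put $\Omega:=\Omega^1_{A/\bF}$. Let $F/K$ be a finite extension, with ring of integers $\cO=\cO_F$. We denote by $\KI^s$ a separable closure of the completion $\KI$ and by $G_\infty$ its Galois group. We put $\FI:=F\otimes_K\KI$ and $\FI^s:=F\otimes_K\KI^s$.

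Two theories of units and class modules exist in this setting. The first is due to Taelman \cite{taelman-dirichlet}. For an Anderson module $E$ over $\cO$, the modules $U(E/\cO)$ and $H(E/\cO)$ are the kernel and the cokernel of
\[
t_{\exp}:E(\cO)\longrightarrow E(\FI)/\exp_E(\Lie_E(\FI)).
\]
If $E$ is uniformizable, with period lattice $\Lambda_E\subset \Lie_E(\FI^s)$, the target is $H^1(G_\infty,\Lambda_E)$. The second theory is due to Gazda \cite{gazda,gazda2}. For a rigid analytically trivial $A$-motive $\uM$ over $F$, the modules $\Ext^{1,\reg}_{\cO,\infty}(\one,\uM)$ and $\Cl(\uM)$ are the kernel and the cokernel of the Betti realization map on integral regulated extensions,
\[
r_B:\Ext^{1,\reg}_{\cO}(\one,\uM)\longrightarrow H^1(G_\infty,\uM_B).
\]
The main result of \cite{source} (Theorem~1.2 there) identifies $r_B\otimes\Omega$ with $t_{\exp}$ when $\uM=\uM(E)_F^\vee$ and $E$ is uniformizable and abelian over $\cO$. Such an $\uM$ has negative weights. It satisfies three further conditions: its dual is effective, it has good reduction everywhere, and it is rigid analytically trivial. We shall keep only the condition on the weights.

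Let $M_\cO$ be the maximal model of $\uM$, and let $N_\cO$ be the integral part of $N:=M+\tau_M(\tau^*M)$; the definitions are recalled in Subsection~\ref{subsec:models}. The \emph{intermediate Jacobian} $J=J(\uM)$ is the functor from $\cO$-algebras to $A$-modules given by
\begin{equation}\label{eq:J}
J(R):=\operatorname{coker}\bigl(1-\tau:M_\cO\otimes_\cO R\longrightarrow N_\cO\otimes_\cO R\bigr),\qquad \tau(m\otimes x):=\tau_M(\tau^*m)\otimes x^q.
\end{equation}

\begin{Theorem}\label{thm:rep}
Let $\uM$ be a nonzero $A$-motive over $F$ whose weights are all negative. Then $J(\uM)$ is an Anderson module over $\cO$, with Lie algebra $N_\cO/M_\cO$.
\end{Theorem}

Related results are known over a field. For the dual of the motive of an abelian $t$-module, the generic fibre of $J$ is that $t$-module, by Taelman's Barsotti--Weil isomorphism \cite{1-t-motif}; see \cite{mornev,source} for general $A$ and other base rings. Papanikolas--Ramachandran \cite{PR} and K\k{e}dzierski--Kraso\'n \cite{KK} put $t$-module structures on certain groups of extensions between $t$-modules. Theorem~\ref{thm:rep} requires no effectivity and includes the places of bad reduction. The module $J$ is not abelian unless $\uM^\vee$ is effective (Remark~\ref{rem:nonabelian}).

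Without rigid analytic triviality the map $r_B$ is not defined. In its place we use base change of extensions to the Tate algebra $\FI\langle A\rangle$. This is a map $r_{\an}$ with target
\[
H^1_{\an}(\uM):=\operatorname{coker}\bigl(1-\tau\mid M\otimes_{A\otimes F}\FI\langle A\rangle\bigr).
\]
We can now state the main result.

\begin{Theorem}\label{thm:main}
Let $\uM$ be a nonzero $A$-motive over $F$, with arbitrary reduction, and let $J=J(\uM)$.
\begin{enumerate}[label=$(\roman*)$]
\item If all the weights of $\uM$ are negative, there is a commutative square of $A$-modules, natural in $\uM$, with bijective vertical maps:
\[
\begin{tikzcd}[column sep=3em]
\Ext^{1,\reg}_{\cO}(\one,\uM)\arrow[r,"r_{\an}"]\arrow[d,"\wr"] & H^1_{\an}(\uM)\arrow[d,"\wr"]\\
J(\cO)\arrow[r,"t_{\exp}"] & J(\FI)/\exp_J(\Lie_J(\FI)).
\end{tikzcd}
\]
\item If moreover $\uM$ is rigid analytically trivial, then $J$ is uniformizable, and there is a $G_\infty$-equivariant isomorphism $\uM_B\cong\Lambda_J$ under which $r_B$ becomes $t_{\exp}$. In particular,
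\[
\Ext^{1,\reg}_{\cO,\infty}(\one,\uM)\cong U(J/\cO)\qquad\text{and}\qquad \Cl(\uM)\cong H(J/\cO).
\]
\item If some weight of $\uM$ is nonnegative, then no Anderson module $E$ over $F$ admits $A$-linear isomorphisms $E(L)\cong\Ext^{1,\reg}_{L}(\one,\uM_L)$ that are natural in the finite separable extension $L/F$.
\end{enumerate}
\end{Theorem}

Tensoring with the invertible module $\Omega$ commutes with all these constructions. The twisted form used in \cite{source} is therefore obtained by applying the theorem to $\uM\otimes_A\Omega$.

Suppose now that we start from an abelian module $E$ over $F$. A \emph{model} of $E$ is an Anderson module over $\cO$ whose generic fibre is identified with $E$. Taelman's modules depend on the model, so one has to determine which model is singled out by $A$-motivic cohomology.

\begin{Theorem}\label{thm:abelian}
Let $E$ be an abelian Anderson module over $F$, and put $E^{\mot}:=J(\uM(E)^\vee\otimes_A\Omega)$. Let $P_\cO\subset M(E)$ be the dual of the maximal model of $\uM(E)^\vee$.
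\begin{enumerate}[label=$(\roman*)$]
\item $E^{\mot}$ is a model of $E$, and
\[
\Ext^{1,\reg}_{\cO}(\one,\uM(E)^\vee)\otimes_A\Omega\cong E^{\mot}(\cO)=\{x\in E(F)\mid p(x)\in\cO\text{ for all }p\in P_\cO\}.
\]
\item If $\cE$ is a model of $E$ whose closed fibres are abelian, of any ranks, then $\cE=E^{\mot}$.
\item If $E$ is a Drinfeld module, then $E^{\mot}$ is its minimal model. Explicitly, if $t\in A$ is a separating element and $\phi_t=\sum_{i}a_i\tau^i$, then
\[
E^{\mot}(\cO)=\{x\in F\mid a_ix^{q^i-1}\in\cO\text{ for all }i\geq1\}.
\]
\item For $A=\bF[t]$ and $F=K$, there is a uniformizable abelian $E$ of dimension two with a model $\cE$ such that $E^{\mot}(\cO)\subsetneq\cE(\cO)$.
\end{enumerate}
\end{Theorem}

By $(ii)$, Theorem~1.2 of \cite{source} is a special case of Theorem~\ref{thm:main}, and it stays true when the rank is allowed to drop at bad places. By $(iv)$, its most obvious generalization is false: integral extensions need not be the integral points of a model with a N\'eron mapping property.

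The proofs rest on inverting $1-\tau$ in two completions of $M$. The first is the completion at the point $\infty$ of the coefficient curve, which Taelman used in \cite[\S4]{1-t-motif}. We observe that the inverse preserves the maximal model, even at bad places, and exhibits $J$ as a direct factor of a vector group. The second completion is the Tate algebra. There we recover the exponential from generating functions, an idea of Anderson and Sinha \cite{anderson,sinha} which is developed in \cite[\S3]{source}. Those works start from an Anderson module, whereas we start from the motive. For related analytic constructions, see \cite{lafforgue,fang,mornev} on shtukas and \cite{maurischat} on non-abelian modules.

Section~\ref{sec:generalities} contains the proof of Theorem~\ref{thm:rep}, and Section~\ref{sec:gf} computes the exponential of $J$. Theorems~\ref{thm:main} and~\ref{thm:abelian} are proved in Sections~\ref{sec:proof} and~\ref{sec:abelian}.

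\section{Generalities on $A$-motives}\label{sec:generalities}
\subsection{Recollection}
Unlabelled tensor products are over $\bF$. As in \cite{source}, an \emph{Anderson module} over an $A$-algebra $R$ is a smooth affine $A$-module scheme $E$ with two properties. It is Zariski-locally isomorphic to $\Ga^d$ as an $\bF$-module scheme, with $d>0$, and the ideal $\fj:=\ker(A\otimes R\to R)$ acts nilpotently on its Lie algebra. We write $\phi_a$ for the action of $a\in A$, and $M(E):=\Hom_\bF(E,\Ga)$. Over a field $k$, the module $E$ is \emph{abelian} if $M(E)$ is finite projective over $A\otimes k$.

We fix a \emph{separating} element $t\in A$, which means that $K/\bF(t)$ is finite and separable. Let $\theta$ be its image in $\cO$. Then $A\otimes R$ is finite free over $R[t]$, and $t-\theta\in\fj$. If $f$ is a rational function or a series in $t$, then $f^{(i)}$ is obtained by raising its coefficients to the power $q^i$. The degree of a matrix is the largest $t$-degree of its entries.

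An \emph{$A$-motive} $\uM$ over $F$ is a finite projective $A\otimes F$-module $M$ with an isomorphism $\tau_M:(\tau^*M)[\fj^{-1}]\to M[\fj^{-1}]$. We assume $M\neq0$ and fix a basis $M\cong F[t]^r$. The map $m\mapsto\tau_M(\tau^*m)$ extends to an $A$-linear operator $\tau$ on $V:=M\otimes_{F[t]}F(t)$. There is a matrix $\Phi\in\GL_r(F[t,(t-\theta)^{-1}])$ such that
\[
\tau^iv=\Phi_i\,v^{(i)},\qquad\text{where }\Phi_i:=\Phi\,\Phi^{(1)}\cdots\Phi^{(i-1)}.
\]
We put $N:=M+\tau_M(\tau^*M)\subset V$ and $d:=\dim_FN/M$, and we fix $e$ with $\fj^eN\subset M$.

By the Dieudonn\'e--Manin classification, $M\otimes_{F[t]}\overline F\lau$ has a basis of vectors $v$ satisfying relations $\tau^bv=t^av$ with $b>0$. Up to a positive normalizing factor, the numbers $a/b$ are the \emph{weights} of $\uM$; see \cite[\S3]{gazda} and \cite[\S3.3]{1-t-motif}. Consequently,
\begin{equation}\label{eq:weights}
\text{all the weights of $\uM$ are negative}\iff \deg(\tau^iv)\to-\infty\ \text{ for every }v\in V.
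\end{equation}

We shall use two standard facts about the equation $y=\Psi y^{(1)}$, where $\Psi$ is a square matrix and $k$ is a field containing $\bF$.
\begin{enumerate}
\item[(L)] (Lang's theorem.) If $k$ is algebraically closed and $\Psi$ is invertible over $k$, or over $k[\![t]\!]$, then $Y=\Psi Y^{(1)}$ for some invertible matrix $Y$ over the same ring.
\item[(I)] Solutions with entries in $k(t)$ that are linearly independent over $\bF(t)$ are so over $k(t)$. The same holds for $k(\!(t)\!)$ and $\bF(\!(t)\!)$.
\end{enumerate}
For (I), apply $y\mapsto\Psi y^{(1)}$ to a shortest relation having one coefficient equal to $1$, and subtract. This does not require $\Psi$ to be invertible.

\subsection{Maximal models and bounded orbits}\label{subsec:models}
A \emph{model} of $\uM$ is a finitely generated $A\otimes\cO$-submodule $M'\subset M$ which spans $M$ over $F$ and satisfies $\tau M'\subset M'[\fj^{-1}]$. We use the following results of \cite[\S\S4--5]{gazda}, which build on work of Gardeyn \cite{gardeyn}. There is a largest model $M_\cO$. It is projective over $A\otimes\cO$, hence over $\cO[t]$. Put
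\[
N_\cO:=N\cap M_\cO[\fj^{-1}],\qquad M_R:=M_\cO\otimes_\cO R,\qquad N_R:=N_\cO\otimes_\cO R.
\]
For $n\in N$, let $\iota(n)$ be the extension $M\oplus(A\otimes F)$ with structure map $\left(\begin{smallmatrix}\tau_M&n\\0&1\end{smallmatrix}\right)$. Then, with $J$ as in \eqref{eq:J} and for any weights, $\iota$ induces isomorphisms
\begin{equation}\label{eq:iota}
J(\cO)\cong\Ext^{1,\reg}_\cO(\one,\uM),\qquad J(L)\cong\Ext^{1,\reg}_L(\one,\uM_L)\quad\text{for fields }L\supset F.
\end{equation}

It is convenient to describe $M_\cO$ and $N_\cO$ by norms. For a maximal ideal $\fp$ of $\cO$, let $|\cdot|_\fp$ be the $\fp$-adic Gauss norm on $F(t)$. Its valuation ring $\Gamma_\fp$ is the localization of $\cO[t]$ at $\fp\cO[t]$, and $t-\theta$ is a unit of $\Gamma_\fp$. We give $V=F(t)^r$ the maximum norm and set
\[
V_\fp^\circ:=\{v\in V\mid \sup\nolimits_i|\tau^iv|_\fp<\infty\},\qquad V^\circ:=\bigcap\nolimits_\fp V_\fp^\circ.
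\]
The set $V_\fp^\circ$ does not depend on the basis. It is a $\Gamma_\fp$-module stable under $A$ and $\tau$.

\begin{Lemma}\label{lem:bounded}
We have $M_\cO=M\cap V^\circ$, $N_\cO=N\cap V^\circ$ and $V_\fp^\circ=\Gamma_\fp M_\cO$.
\end{Lemma}
\begin{proof}
The module $\Gamma_\fp M_\cO$ is bounded and contains $M_\cO[\fj^{-1}]$. It is therefore stable under $\tau$, and it lies in $V_\fp^\circ$. In particular $M_\cO[\fj^{-1}]\subset V^\circ$.

Put $c_\fp:=|\Phi^{-1}|_\fp$, so that $|v|_\fp^q\leq c_\fp|\tau v|_\fp$. If $|v|_\fp^{q-1}>c_\fp$, the norms $|\tau^iv|_\fp$ grow at least geometrically. Hence $|v|_\fp^{q-1}\le c_\fp$ on $V^\circ_\fp$. Since $c_\fp=1$ for almost all $\fp$, the $A\otimes\cO$-module $M':=M\cap V^\circ$ lies in $c^{-1}\cO[t]^r$ for some nonzero $c\in\cO$, and is finitely generated. If $v\in M[\fj^{-1}]\cap V^\circ$, then $\fj^iv\subset M'$ for large $i$. Thus $M[\fj^{-1}]\cap V^\circ\subset M'[\fj^{-1}]$. This shows that $M'$ is a model, so $M'=M_\cO$, and it also gives the formula for $N_\cO$.

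Finally, let $v\in V_\fp^\circ$. After multiplying by a unit of $\Gamma_\fp$ we may assume that $v\in M$. Then $cv\in M_\cO$ for some nonzero $c\in\cO$. Choose $c'\in\cO\setminus\fp$ such that $c'/c$ is integral at all maximal ideals other than $\fp$. Then $c'v\in M\cap V^\circ=M_\cO$.
\end{proof}

The lemma shows that $J(\uM)$ is functorial in $\uM$. It also gives
\begin{equation}\label{eq:NO}
\fj^eN_\cO\subset M_\cO,\qquad N_\cO=N\cap(t-\theta)^{-e}M_\cO,\qquad N_\cO\cap M=M_\cO.
\end{equation}
Hence $N_\cO/M_\cO$ is a finitely generated torsion-free $\cO$-module, that is, a projective one. Its rank is $d$.

\subsection{Direct factors of vector groups}
The next two lemmas adapt to $\bF$-module schemes an argument of Seshadri \cite{seshadri}; see also Waterhouse's use of N\'eron blow-ups in \cite{waterhouse}. All homomorphisms are $\bF$-linear. Let $\cO_\fp$ be the localization of $\cO$ at $\fp$, with uniformizer $\pi$ and residue field $k$.

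\begin{Lemma}\label{lem:blowup}
Let $G$ be a smooth affine $\bF$-module scheme over $\cO_\fp$ with $G_k\cong\Ga^d$. Let $f=(f_1,\dots,f_d):G\to\Ga^d$ be a homomorphism which is an isomorphism over $F$ but not over $\cO_\fp$. After composing $f$ with an automorphism of $\Ga^d$ over $\cO_\fp$, the function $f_d$ is divisible by $\pi$. In particular, $\ker f_k$ has positive dimension.
\end{Lemma}
\begin{proof}
The map $f_k$ is a square matrix over $k[\tau]$. The Euclidean algorithm brings it to row echelon form by elementary row operations, and these lift to automorphisms over $\cO_\fp$. We claim that the last row is then zero.

If not, the matrix is triangular with nonzero diagonal entries, so $f_k$ is surjective on $\bar k$-points. The map $f^*$ between coordinate rings is then injective modulo $\pi$, and it is bijective after inverting $\pi$. Both rings are flat over $\cO_\fp$, so $f^*$ is bijective. This contradicts the hypothesis.
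\end{proof}

\begin{Lemma}\label{lem:factor}
Let $W$ be a finite projective $\cO$-module, and let $G$ be a direct factor of the $\bF$-module functor $R\mapsto W\otimes_\cO R$. Then $G$ is a smooth affine scheme, Zariski-locally isomorphic to a power of $\Ga$ as an $\bF$-module scheme.
\end{Lemma}
\begin{proof}
The functor $G$ is the fixed locus of an idempotent, so it is a closed subscheme of the vector group. A retract of a formally smooth functor is formally smooth. Hence $G$ is smooth; let $d$ be the rank of its Lie algebra. Over a field $k$, the idempotent is a matrix over $k[\tau]$, so $G_k=\Hom_{k[\tau]}(P,-)$ for a finite projective left $k[\tau]$-module $P$. Left ideals of $k[\tau]$ are principal, so $P$ is free and $G_k\cong\Ga^d$.

Fix $\fp$. By clearing denominators we find homomorphisms $f:G_{\cO_\fp}\to\Ga^d$ that are isomorphisms over $F$. Choose one for which the valuation of $\det\Lie(f)$ is least. If it were not an isomorphism, Lemma~\ref{lem:blowup} would allow us to replace $f_d$ by $f_d/\pi$, which lowers that valuation. So $f$ is an isomorphism, and it spreads out to a neighbourhood of $\fp$.
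\end{proof}

\subsection{The intermediate Jacobian}
For an $\cO$-algebra $R$, put $\widehat M_R:=M_\cO\otimes_{\cO[t]}R\lau$. As $t-\theta$ is invertible in $R\lau$, the operator $\tau$ acts on $\widehat M_R$.

\begin{Proposition}\label{prop:section}
Assume that the weights of $\uM$ are negative. For every $\cO$-algebra $R$, the map $1-\tau$ is bijective on $\widehat M_R$, and the sequence
\[
0\longrightarrow M_R\xrightarrow{1-\tau}N_R\longrightarrow J(R)\longrightarrow0
\]
is exact. It has an $\bF$-linear section $\sigma:J(R)\to N_R$ which is natural in $R$. Moreover, $J$ is a direct factor of $R\mapsto W\otimes_\cO R$ for some finite projective $\cO$-module $W$.
\end{Proposition}
\begin{proof}
Choose an $\cO[t]$-module $M'$ such that $\widetilde M:=M_\cO\oplus M'$ is free, say $\widetilde M=\cO[t]^h$. Put $\widetilde N:=N_\cO\oplus M'$, and let $\tau$ be zero on $M'$. This does not change the kernel or the cokernel of $1-\tau$. By \eqref{eq:NO} we have $\widetilde N\subset\cO\lau^h$. Hence $\widetilde N=\widetilde M\oplus Q$ as $\cO$-modules, where $Q\cong N_\cO/M_\cO$ consists of the elements of negative degree.

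Write $\tau m=\Psi m^{(1)}$, with $\Psi$ a matrix over $\cO\lau$. The degree of $\Psi\Psi^{(1)}\cdots\Psi^{(i-1)}$ can be computed in $F\lau$, so it tends to $-\infty$ by \eqref{eq:weights}. It follows that $\sum_{i\ge0}\tau^i$ converges on $R\lau^h$ for \emph{every} $R$, and is inverse to $1-\tau$. The same holds on the direct summand $\widehat M_R$.

For $n\in\widetilde N_R$, let $\bar n$ be its image in $R\lau^h$, and let $\mu(n)\in R[t]^h$ be the polynomial part of $(1-\tau)^{-1}\bar n$. Then $\mu\circ(1-\tau)$ is the identity of $\widetilde M_R$. Thus $1-\tau$ is injective and
\[
\widetilde N_R=(1-\tau)\widetilde M_R\oplus\ker\mu.
\]
This identifies $J(R)$ with $\ker\mu$, naturally in $R$. Projecting to $N_R$ gives $\sigma$.

Let $c:=\max(0,\deg\Psi)$. If $\mu(n)=0$, then $\bar n=(1-\tau)\xi$ with $\deg\xi<0$, so $\deg\bar n<c$. The component of $n$ in $\widetilde M_R$ is the polynomial part of $\bar n$. Therefore $\ker\mu\subset W\otimes_\cO R$, where $W:=\{m\in\widetilde M\mid\deg m<c\}\oplus Q$. The composite $J(R)\to W\otimes_\cO R\to J(R)$ is the identity.
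\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rep}]
By Proposition~\ref{prop:section} and Lemma~\ref{lem:factor}, $J$ is a smooth affine $A$-module scheme, locally isomorphic to a power of $\Ga$. Over the dual numbers $R[\epsilon]$ we have $\tau(\epsilon m)=0$. Hence $\Lie_J(R)=(N_\cO/M_\cO)\otimes_\cO R$ as $A\otimes R$-modules. This module has rank $d$, and $\fj^e$ kills it by \eqref{eq:NO}. Finally $d>0$: otherwise each $\Phi_i$ would be a nonzero polynomial matrix, contrary to \eqref{eq:weights}.
\end{proof}

\section{Generating functions}\label{sec:gf}
In this section the weights of $\uM$ are negative, except in Remark~\ref{rem:allweights}. Let $L\supset F$ be a field which is complete for an absolute value with $|\theta|>1$. Since $L\langle A\rangle=A\otimes_{\bF[t]}L\langle t\rangle$, we have
\[
M\langle A\rangle_L:=M\otimes_{A\otimes F}L\langle A\rangle=L\langle t\rangle^r.
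\]
This module contains $N_L$, because $t-\theta$ is a unit of the Tate algebra $L\langle t\rangle$. We shall prove the following analogue for $J$ of Sinha's theorem; compare \cite[Theorem~3.1]{source}.

\begin{Theorem}\label{thm:exp}
There is an exact sequence of $A$-modules, natural in $\uM$ and $L$,
\[
0\longrightarrow M\langle A\rangle_L^{\tau=1}\xrightarrow{\ \pp\ }\Lie_J(L)\xrightarrow{\exp_J}J(L)\longrightarrow\frac{M\langle A\rangle_L}{(1-\tau)M\langle A\rangle_L}\longrightarrow0.
\]
Here $\pp$ takes the principal part at $\fj$, and the last map is induced by $N_L\subset M\langle A\rangle_L$.
\end{Theorem}

Recall from \cite[\S2]{anderson} that $\exp_J$ is an entire $\bF$-linear power series, which is $A$-linear and tangent to the identity.

\subsection{Preliminary estimates}
For $\rho\geq1$, let $T_\rho$ be the ring of power series over $L$ that converge on $|t|\leq\rho$. Its Gauss norm $\|\cdot\|_\rho$ is multiplicative, increases with $\rho$, and satisfies $\|f^{(1)}\|_{\rho^q}=\|f\|_\rho^q$. Put $\rho_i:=|\theta|^{1/q^i}$. The entries of $\Phi$ and of the elements of $N_L$ have no finite pole other than $\theta$, so they lie in $T_{\rho_1}$. Set
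\[
c:=\max(1,\|\Phi\|_{\rho_1}),\qquad D:=\{n\in T_1^r\mid\|n\|_1\leq1/(2c)\}.
\]

\begin{Lemma}\label{lem:estimate}
The map $1-\tau$ is a bijection of $D$, with inverse $\Sigma:=\sum_{i\geq0}\tau^i$. If $n\in D\cap N_L$, the series
\begin{equation}\label{eq:series}
\Sigma(n)^{(1)}=\sum_{i\geq0}\Phi^{(1)}\cdots\Phi^{(i)}\,n^{(i+1)}
\end{equation}
converges in $T_{|\theta|}^r$.
\end{Lemma}
\begin{proof}
For $n\in D$ we have $\|\tau n\|_1\leq c\|n\|_1^q\leq\|n\|_1/2$, which proves the first claim. The $i$th term of \eqref{eq:series} has norm at most
\[
c^{\,q+\dots+q^i}\,\|n\|_{\rho_{i+1}}^{q^{i+1}}\leq\bigl(c\,\|n\|_{\rho_{i+1}}\bigr)^{q^{i+1}}
\]
in $T^r_{|\theta|}$. This tends to zero, because $c\|n\|_{\rho_{i+1}}\to c\|n\|_1\leq1/2$.
\end{proof}

\subsection{Principal parts}
\begin{Definition}[Generating functions]
We put $\gf(L):=\{\xi\in M\langle A\rangle_L\mid\xi-\tau\xi\in N_L\}$. We denote by $\delta:\gf(L)/M_L\to J(L)$ the $A$-linear map induced by $1-\tau$.
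\end{Definition}

\begin{Construction}[Principal part at $\fj$]\label{cons:pp}
Let $\xi\in\gf(L)$. As $M_L=L[t]^r$ is dense in $T_1^r$, we can subtract an element of $M_L$ to arrange that $\xi\in D$. Then $\xi=\Sigma(n)$ with $n:=\xi-\tau\xi\in D\cap N_L$. We have $\xi=n+\Phi\xi^{(1)}$, and the columns of $\Phi$ lie in $N$. Lemma~\ref{lem:estimate} therefore shows that $\gf(L)\subset N\otimes_{F[t]}T_{|\theta|}$. Since $T_{|\theta|}/(t-\theta)^e=L[t]/(t-\theta)^e$, we obtain an $A$-linear map
\[
\pp:\gf(L)/M_L\longrightarrow(N/M)\otimes_{F[t]}T_{|\theta|}=N_L/M_L=\Lie_J(L).
\]
\end{Construction}

\begin{Lemma}\label{lem:injective}
The map $\pp$ is injective.
\end{Lemma}
\begin{proof}
Let $\xi-\tau\xi=n\in N_L$, and suppose that $\pp(\xi)=0$, that is, $\xi\in T_{|\theta|}^r$. Assume that $\xi\in T_\rho^r$ for some $\rho\geq|\theta|$. Then $(t-\theta)^e\xi=(t-\theta)^e(n+\Phi\xi^{(1)})$ lies in $T_{\rho^q}^r$ and vanishes to order at least $e$ at $\theta$. Hence $\xi\in T_{\rho^q}^r$. By induction, $\xi$ is entire.

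Now choose $i$ with $\deg\Phi_i<0$. We have $\xi=n'+\Phi_i\xi^{(i)}$, where $n':=n+\dots+\tau^{i-1}n\in L(t)^r$. Extend the Gauss norms to fractions. For a rational function $f$ and large $\rho$, the norm $\|f\|_\rho$ is a constant times $\rho^{\deg f}$. So we can choose $\eta>1$, and then $b>0$, such that
\[
\|\xi\|_\eta\leq\eta^b,\qquad\text{and}\qquad\|\Phi_i\|_\rho\leq1,\quad\|n'\|_\rho\leq\rho^b\quad\text{for all }\rho\geq\eta.
\]
If $\rho\geq\eta$ and $\|\xi\|_\rho\leq\rho^b$, the equation for $\xi$ gives the same inequality with $\rho^{q^i}$ in place of $\rho$. The inequality thus holds for arbitrarily large $\rho$, and $\xi$ is a polynomial.
\end{proof}

\subsection{The exponential map}
\begin{Proposition}\label{prop:exp}
The map $\pp$ is bijective, and $\delta=\exp_J\circ\pp$.
\end{Proposition}
\begin{proof}
Choose coordinates $J_F\cong\Ga^d$, and use the induced coordinates on $\Lie_J$. Let $\partial$ be the matrix of $t$ on $\Lie_J$; its only eigenvalue is $\theta$. Evaluating the section $\sigma$ of Proposition~\ref{prop:section} at the universal point gives a finite sum
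\[
\sigma(x)=\sum\nolimits_{i,j}n_{ij}\,x_j^{q^i},\qquad n_{ij}\in N.
\]
Because $\sigma$ is a section over the dual numbers, the classes of the $n_{0j}$ form the coordinate basis of $N/M$. For $x\in J(L)$ close to $0$, set
\[
\gamma(x):=\Sigma(\sigma(x))\in\gf(L),\qquad\lambda(x):=\pp(\gamma(x)).
\]
Then $\delta(\gamma(x))=x$. We have $\gamma(x)=\sigma(x)+\Phi\gamma(x)^{(1)}$, and we may apply \eqref{eq:series} to each term of $\sigma(x)$. This shows that $\lambda$ is a convergent $\bF$-linear power series, tangent to the identity.

We claim that $\lambda$ is the logarithm of $J$. The elements $t\sigma(x)$ and $\sigma(\phi_tx)$ have the same class in $J$. Working at the universal point, we get
\[
t\sigma(x)-\sigma(\phi_tx)=(1-\tau)m(x),
\]
where $m$ is a polynomial in $x$ with coefficients in $M$. We have $m(0)=0$, since $1-\tau$ is injective on $M$. For small $x$, the element $t\gamma(x)-\gamma(\phi_tx)-m(x)$ lies in $D$ and is killed by $1-\tau$, so it is zero. Hence $\lambda\circ\phi_t=\partial\circ\lambda$. The series $\lambda\circ\exp_J=\sum_iu_i\tau^i$ thus has $u_0=1$ and $u_i\partial^{(i)}=\partial u_i$. For $i>0$ the matrices $\partial$ and $\partial^{(i)}$ have no common eigenvalue, so $u_i=0$. This proves that $\lambda(\exp_Jz)=z$ for small $z$.

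Now let $z\in\Lie_J(L)$ be arbitrary. For large $i$ the vector $z_0:=\partial^{-i}z$ is small. The generating function $\xi:=t^i\gamma(\exp_Jz_0)$ satisfies
\[
\pp(\xi)=\partial^iz_0=z,\qquad\delta(\xi)=\phi_t^i(\exp_Jz_0)=\exp_Jz.
\]
Together with Lemma~\ref{lem:injective}, this proves both assertions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exp}]
By Proposition~\ref{prop:exp} we may replace $\exp_J$ by $\delta$. The kernel of $\delta$ is the image of $M\langle A\rangle_L^{\tau=1}$, and this module meets $M_L$ trivially by Proposition~\ref{prop:section}. Exactness at $J(L)$ holds by the definition of $\gf(L)$. The last map is surjective because $M\langle A\rangle_L=M_L+D$ and $D=(1-\tau)D$.
\end{proof}

\begin{Remark}[Arbitrary weights]\label{rem:allweights}
An analytic version of $J$ has an exponential for any weights. Let $M^{\an}_L$ and $N^{\an}_L$ be obtained from $M$ and $N$ by extending scalars to entire functions of $t$, and put $J^{\an}(L):=N_L^{\an}/(1-\tau)M_L^{\an}$. Lemma~\ref{lem:estimate}, Construction~\ref{cons:pp} and the first paragraph of the proof of Lemma~\ref{lem:injective} do not use the weights, and they apply unchanged to $n\in N^{\an}_L$. So
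\[
\pp:\{\xi\in M\langle A\rangle_L\mid\xi-\tau\xi\in N_L^{\an}\}/M^{\an}_L\longrightarrow N_L/M_L
\]
is injective. If $n_1,\dots,n_d$ lift a basis of $N/M$, the series $x\mapsto\pp(\Sigma(\sum x_jn_j))$ is tangent to the identity. Hence the image of $\pp$ is open. Being stable under $t$, it is all of $N_L/M_L$. The map $(1-\tau)\circ\pp^{-1}:N_L/M_L\to J^{\an}(L)$ is the exponential, and its cokernel is again that of $1-\tau$ on $M\langle A\rangle_L$.
\end{Remark}

\section{Proof of the main theorem}\label{sec:proof}
\subsection{Negative weights}
For a finite separable extension $L/\KI$, the algebra $F\otimes_KL$ is a finite product of complete fields in which $|\theta|>1$. The results of Section~\ref{sec:gf} apply to it factor by factor. Passing to the direct limit over $L$, they apply $G_\infty$-equivariantly to $\FI^s$. As in \cite[\S4]{source}, $\FI^s\langle A\rangle$ denotes the direct limit of the corresponding Tate algebras. The Betti realization is $\uM_B=M\langle A\rangle_{\FI^s}^{\tau=1}$, and $\uM$ is rigid analytically trivial when $\uM_B$ generates $M\langle A\rangle_{\FI^s}$ over $\FI^s\langle A\rangle$; see \cite[\S3]{gazda2}.

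\begin{proof}[Proof of Theorem \ref{thm:main}$(i)$ and $(ii)$]
In $(i)$, the left vertical map is given by \eqref{eq:iota}, and the right one by Theorem~\ref{thm:exp} over $\FI$. The square commutes because $r_{\an}(\iota(n))$ is the class of $n$.

Suppose that $\uM$ is rigid analytically trivial. Every $f\in\FI^s\langle t\rangle$ can be written as $h-h^{(1)}$. Indeed, in each field factor one solves an Artin--Schreier equation for each of the finitely many coefficients of absolute value $\geq1$, and one uses the series $\sum_ix^{q^i}$ for every other coefficient $x$. For $\omega\in\uM_B$ we then have $f\omega=(1-\tau)(h\omega)$. So $1-\tau$ is surjective on $M\langle A\rangle_{\FI^s}$. By Theorem~\ref{thm:exp}, $J$ is uniformizable and $\pp$ is an equivariant isomorphism $\uM_B\to\Lambda_J$.

Let $n\in N_\cO$ have class $x\in J(\cO)$, and choose $\xi\in M\langle A\rangle_{\FI^s}$ with $\xi-\tau\xi=n$. Then $(\xi,1)$ is an element of the Betti realization of $\iota(n)$ which lifts $1$. Hence $r_B(\iota(n))$ is the class of the cocycle $g\mapsto g\xi-\xi$. By Proposition~\ref{prop:exp}, the vector $z:=\pp(\xi)$ satisfies $\exp_Jz=x$. Hence $t_{\exp}(x)$ is the class of $g\mapsto gz-z=\pp(g\xi-\xi)$.
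\end{proof}

\begin{Remark}[Regulators]
The comparison of regulators in \cite[Theorem~5.1]{source} extends as well. For $x\in U(J/\cO)$, one can take $\xi$ above to be defined over $\FI$. By the formula recalled in \cite[\S5]{source}, the Hodge--Pink regulator of $\iota(n)$ is $-\pp(\xi)$, modulo the $\KI$-span of $\uM_B^{G_\infty}$. Since $\exp_J(\pp(\xi))=x$, this is the negative of Taelman's regulator of $x$.
\end{Remark}

\subsection{Necessity of the condition on the weights}
\begin{proof}[Proof of Theorem \ref{thm:main}$(iii)$]
Suppose that $E$ exists. By \eqref{eq:iota} we have natural isomorphisms $E(L)\cong J(L)$ for the finite subextensions $L$ of a separable closure $F^s$. We verify the criterion \eqref{eq:weights}.

\emph{Step 1: the kernel $Z$ of $1-\tau$ on $M_{F^s}$ is zero.} By (I), $Z$ spans a finite-dimensional $\bF(t)$-space. So $Z\subset M_L$ for some finite separable $L/F$. Choose $c\in L$ with a simple pole at some place, and $b\in F^s$ with $b-b^q=c$. Then $b\notin L$. For $z\in Z$ we have $cz=(1-\tau)(bz)$, so the class of $cz$ vanishes in $J(L(b))$. The map $E(L)\to E(L(b))$ is injective, so $cz=(1-\tau)m$ with $m\in M_L$. Then $bz\in m+Z\subset M_L$, which forces $z=0$.

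\emph{Step 2: torsion points.} We now have an exact sequence of Galois modules $0\to M_{F^s}\to N_{F^s}\to E(F^s)\to0$. Multiplication by $t$ is injective on $N$ and bijective on $N/M$. The snake lemma gives Galois-equivariant $\bF[t]$-linear isomorphisms
\begin{equation}\label{eq:torsion}
E[t^i](F^s)\cong\{y\in(F^s[t]/t^i)^r\mid y=\Phi y^{(1)}\}.
\end{equation}
As $i$ varies, multiplication by $t$ on the left corresponds to reduction on the right.

Write $\phi_t=\sum_{i=0}^sa_i\tau^i$ in coordinates on $E$, with $s\ge1$. This is an \'etale homomorphism of algebraic groups, so it is finite. Choose a nonzero $f\in\theta\cO$ such that $\phi_t$ is defined and finite \'etale over $\cO[1/f]$, and such that $\Phi$ and $\Phi^{-1}$ have entries in $\cO[1/f][t,(t-\theta)^{-1}]$. For every $i$, both sides of \eqref{eq:torsion} are then the points of finite \'etale schemes over $\cO[1/f]$. On the right, this is seen from the equations $y^{(1)}=\Phi^{-1}y$. The isomorphisms \eqref{eq:torsion} therefore extend over $\cO[1/f]$ and specialize at every $\fp\nmid f$.

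\emph{Step 3: the criterion holds modulo $\fp$.} Let $\fp\nmid f$ have residue field $k$ of order $q^\nu$, and denote reduction by a bar. An element $(x_0,x_1,\dots)$ of $\varprojlim E[t^i](\bar k)$ gives a series $x=\sum x_it^i$ with $tx=\sum_i\bar a_ix^{(i)}$. The vector $y':=(x,x^{(1)},\dots,x^{(s-1)})$ satisfies $y'=\Psi y'^{(1)}$, where
\[
\Psi:=\begin{pmatrix}b_1&\cdots&b_{s-1}&b_s\\1&&&0\\&\ddots&&\vdots\\&&1&0\end{pmatrix},\qquad b_i:=(t-\bar a_0)^{-1}\bar a_i.
\]
The entries of $\Psi$ lie in $k(t)\cap k\pow$, and $\Psi$ is strictly lower triangular modulo $1/t$. The same holds for $\Psi_\nu:=\Psi\cdots\Psi^{(\nu-1)}$. All the eigenvalues of $\Psi_\nu$ thus have $1/t$-adic absolute value less than $1$.

By (L), there is $Y\in\GL_r(\bar k[\![t]\!])$ with $Y=\bar\Phi Y^{(1)}$. Its columns form an $\bF[\![t]\!]$-basis of the solutions. Let $Y'$ be the matrix whose columns are the vectors $y'$ that correspond to them by Step~2. It has rank $r$ by (I). The correspondence commutes with the Frobenius of $k$, so $Y^{(\nu)}=YU$ and $Y'^{(\nu)}=Y'U$ for one matrix $U\in\GL_r(\bF[\![t]\!])$. Hence
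\begin{equation}\label{eq:frob}
\bar\Phi_\nu Y=YU^{-1},\qquad\Psi_\nu Y'=Y'U^{-1}.
\end{equation}
The characteristic polynomial of $\bar\Phi_\nu$ therefore divides that of $\Psi_\nu$ over $\bar k(\!(t)\!)$, and so over $k(t)$. It follows that $\bar\Phi_{i\nu}=\bar\Phi_\nu^{\,i}$ tends to zero $1/t$-adically. Thus $\tau^iw\to0$ for every $w\in k(t)^r$.

\emph{Step 4: return to $F$.} Let $0\neq v\in V$. Write $\tau^mv=\sum_{i<m}c_i\tau^iv$, where $c_i\in F(t)$ and $v,\dots,\tau^{m-1}v$ are linearly independent. For almost all $\fp$, these vectors are integral over $\Gamma_\fp$ with independent reductions, and each $c_i$ lies in $\Gamma_\fp$ with $\deg\bar c_i=\deg c_i$. Fix such a $\fp\nmid f$.

By Step~3, the $\tau$-stable module $\Lambda:=\sum_{i\geq0}k\pow\,\tau^i\bar v$ is bounded, hence free of rank $m$. The classes of the $\tau^i\bar v$ span $\Lambda/t^{-1}\Lambda$ and vanish for large $i$. Let $m'$ be the first index at which the class vanishes. The earlier classes are independent: if a relation among them began with the index $i$, applying $\tau^{m'-1-i}$ would kill the class of $\tau^{m'-1}\bar v$. Therefore $m'=m$. By Nakayama's lemma, $\bar v,\dots,\tau^{m-1}\bar v$ is a basis of $\Lambda$. Since $\tau^m\bar v\in t^{-1}\Lambda$, we get $\deg c_i<0$ for all $i$.

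It follows that $\Lambda':=\bigoplus_{i<m}F\pow\,\tau^iv$ is stable under $\tau$, with $\tau^m\Lambda'\subset t^{-1}\Lambda'$. So $\deg(\tau^iv)\to-\infty$, and the weights of $\uM$ are negative.
\end{proof}

\section{Abelian modules with bad reduction}\label{sec:abelian}
Let $E$ be an abelian Anderson module over $F$. We write $P:=M(E)$, $\uM:=\uM(E)^\vee\otimes_A\Omega$ and $J:=J(\uM)=E^{\mot}$. The motive of an abelian module has positive weights \cite[\S3.3]{1-t-motif}, so the weights of $\uM$ are negative.

\subsection{The Barsotti--Weil isomorphism on integral points}
Since $t$ is separating, the map $\omega\mapsto(a\mapsto\operatorname{Tr}_{K/\bF(t)}(a\omega/dt))$ identifies $\Omega$ with $\Hom_{\bF[t]}(A,\bF[t])$. Hence $M=\Hom_{F[t]}(P,F[t])$, and for $v\in V$ and $p\in P$ we have
\begin{equation}\label{eq:dual}
(\tau v)(\tau p)=v(p)^{(1)},\qquad N=\{v\in V\mid v(\tau P)\subset F[t]\}.
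\end{equation}
Under this identification $P_\cO$ and $M_\cO$ are dual projective $\cO[t]$-modules. The first assertion below is Taelman's construction \cite[\S4]{1-t-motif}, which we repeat in order to prove the second.

\begin{Proposition}\label{prop:BW}
There is an isomorphism of $A$-module schemes $E\cong J_F$. Under it, for every flat $\cO$-algebra $R$,
\[
J(R)=\{x\in E(R\otimes_\cO F)\mid p(x)\in R\text{ for all }p\in P_\cO\}.
\]
\end{Proposition}
\begin{proof}
Let $S$ be an $F$-algebra, so that $\widehat M_S=\Hom_{F[t]}(P,S\lau)$ contains $N_S$. There is an $A$-linear bijection $x\mapsto\xi_x$ from $\Hom_F(P,S)$ to $\widehat M_S/M_S$, given by
\[
\xi_x(p)\equiv\sum\nolimits_{i\geq0}x(t^ip)\,t^{-i-1}\pmod{S[t]}.
\]
The map $x$ belongs to $E(S)=\Hom_{F[\tau]}(P,S)$ if and only if $\xi_x(\tau p)\equiv\xi_x(p)^{(1)}$ for all $p$. By \eqref{eq:dual}, this means that $\xi_x-\tau\xi_x\in N_S$. As $1-\tau$ is bijective on $\widehat M_S$, the map $x\mapsto\xi_x-\tau\xi_x$ is an isomorphism $E(S)\to J(S)$.

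Now take $S=R\otimes_\cO F$. Since $P_\cO$ is projective over $\cO[t]$, the condition $x(P_\cO)\subset R$ says that $\xi_x$ has a representative in $\widehat M_R$. If $x$ is the class of $n\in N_R$, then $(1-\tau)^{-1}n$ is such a representative. Conversely, suppose that $\xi_x\in\widehat M_R$, and put $n:=\xi_x-\tau\xi_x\in N_S\cap\widehat M_R$. Then $(t-\theta)^en\in M_S\cap\widehat M_R=M_R$. By \eqref{eq:NO} and the flatness of $R$, we have $N_S\cap(t-\theta)^{-e}M_R=N_R$. So $n\in N_R$.
\end{proof}

With \eqref{eq:iota}, this proves Theorem~\ref{thm:abelian}$(i)$.

\begin{Remark}\label{rem:nonabelian}
Let $\uM'$ be any $A$-motive of negative weights such that $E:=J(\uM')_F$ is abelian. Then $\uM'^{\vee}$ is effective. Indeed, \eqref{eq:frob} applies both to $\uM'$ and to $\uM$, with $U$ the Frobenius on the Tate module of $E$. Taking determinants shows that the integer
\[
\deg\det\Phi=\dim_FN/\tau_M(\tau^*M)-\dim E
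\]
is the same for the two motives. The first term on the right vanishes exactly when the dual is effective, as it is for $\uM$. For example, the $t$-motive with matrix $\left(\begin{smallmatrix}0&(t-\theta)^{-2}\\t-\theta&0\end{smallmatrix}\right)$ has weight $-1/2$ and a non-abelian intermediate Jacobian.
\end{Remark}

\subsection{Models with abelian fibres and minimal models}
Fix $\fp$, with uniformizer $\pi$ and residue field $k$, and write $\Gamma:=\Gamma_\fp$.

\begin{Lemma}\label{lem:map}
Let $\cE$ be $\Ga^d$ over $\cO_\fp$, with an identification $\cE_F=E$ of $\bF$-module schemes such that $\phi_t$ extends to $\cE$. Suppose that $d=1$, or that $M(\cE_k)$ is torsion-free over $k[t]$. Then the identity of $E$ extends to a homomorphism $\cE\to J_{\cO_\fp}$.
\end{Lemma}
\begin{proof}
Let $\kappa=(\kappa_1,\dots,\kappa_d)$ be the coordinates, so that $M(\cE)=\bigoplus_j\cO_\fp[\tau]\kappa_j\subset P$. By Proposition~\ref{prop:BW}, applied to the universal point of $\cE$, it suffices to prove that $P_\cO\subset M(\cE)$.

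Write $t\kappa=\sum_{i=0}^sa_i\tau^i\kappa$, where the $a_i$ are matrices over $\cO_\fp$. Allowing zero coefficients, take $s$ so large that the $\tau^i\kappa_j$ with $i<s$ generate $P$ over $F[t]$. If $d=1$, take for $s$ the degree of $\phi_t$; these elements then form a basis. Let $P'\subset M(\cE)$ be their span over $\cO_\fp[t]$, and consider the $\Gamma$-lattice $\Lambda:=\{v\in V\mid v(P')\subset\Gamma\}$.

Let $v\in\Lambda$. By \eqref{eq:dual}, $(\tau v)(\tau^i\kappa)\in\Gamma^d$ for $1\leq i\leq s$. Moreover
\[
(t-a_0)\,(\tau v)(\kappa)=\sum\nolimits_{i\geq1}a_i\,(\tau v)(\tau^i\kappa),
\]
and $t-a_0$ is invertible over $\Gamma$. Hence $\tau\Lambda\subset\Lambda$, and Lemma~\ref{lem:bounded} gives $\Lambda\subset\Gamma M_\cO$. Taking duals over the discrete valuation ring $\Gamma$, we find that $P_\cO\subset\Gamma P'\cap P$.

If $d=1$, then $\Gamma P'\cap P=P'$, because $\Gamma\cap F[t]=\cO_\fp[t]$. In the other case, let $p\in P_\cO$. Then $hp\in M(\cE)$ for some $h\in\cO_\fp[t]$ with nonzero reduction. Let $i\geq0$ be least such that $\pi^ip\in M(\cE)$. If $i>0$, the image of $\pi^ip$ in $M(\cE)/\pi M(\cE)=M(\cE_k)$ is nonzero and is killed by $h$. This is excluded, so $p\in M(\cE)$.
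\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:abelian}$(ii)$]
The coordinate rings of $\cE$ and $J$ are subrings of that of $E$, so we may compare them after localizing at each $\fp$. Lemma~\ref{lem:map} gives $f:\cE\to J$ over $\cO_\fp$. It is $A$-linear because it is so over $F$. By Lemma~\ref{lem:blowup}, it suffices to show that $G:=(\ker f)(\bar k)$ is finite.

Choose $a\in\{t,t+1\}$ whose image in $k$ is nonzero. The schemes $\cE[a]$ and $J[a]$ are \'etale over $\cO_\fp$. An element of $G[a]$ lifts to a point $x$ of $\cE[a]$ over the strict henselization of $\cO_\fp$. The point $f(x)$ of $J[a]$ reduces to zero, so it is zero. As $f_F$ is an isomorphism, $x=0$. Thus $G[a]=0$.

Let $X$ be the cokernel of $M(J_{\bar k})\to M(\cE_{\bar k})$, so that $G=\Hom_{\bar k[\tau]}(X,\bar k)$. Since $\cE_k$ is abelian, $X$ is finitely generated over $\bar k[t]$. The element $a$ is invertible on $M(\cE_{\bar k})/\tau M(\cE_{\bar k})$, so $\tau$ is surjective on the finite-dimensional space $X/aX$. By (L), this space has a basis fixed by $\tau$. Therefore $\dim_{\bar k}X/aX=\dim_\bF G[a]=0$. Hence $X$ is a torsion $\bar k[t]$-module. It is then finite-dimensional, and $G$ is finite.
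\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:abelian}$(iii)$]
Let $\kappa$ be the coordinate of $E$. The automorphisms of $\Ga$ over $F$ are scalars. So any extension of $E$ to a copy of $\Ga$ over $\cO_\fp$ has a coordinate $\kappa/x$ with $x\in F^\times$, and its group of points is $x\cO_\fp$. The map $\phi_t$ extends to it exactly when $a_ix^{q^i-1}\in\cO_\fp$ for all $i\geq1$. The scheme $J_{\cO_\fp}$ is of this form, and by Lemma~\ref{lem:map} it receives a map from all the others. It is thus the minimal model. The formula follows by intersecting over $\fp$.
\end{proof}

\subsection{An example in dimension two}
\begin{proof}[Proof of Theorem \ref{thm:abelian}$(iv)$]
Let $A=\bF[t]$ and $\cO=\bF[\theta]$. Let $\cE$ be $\Ga^2$ over $\cO$, with
\[
\phi_t(x_1,x_2):=\bigl(\theta x_1+x_1^q+\theta^{q-1}x_2^q+\theta^{q^2-q-1}x_2^{q^2},\ \ \theta x_2+\theta^{q-1}x_2^q\bigr).
\]
Put $E:=\cE_F$ and $b:=\theta^{-q-1}$. The elements $p_1:=x_1$ and $p_2:=\theta x_2$ of $P$ satisfy
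\[
tp_2=\theta p_2+\tau p_2,\qquad tp_1=\theta p_1+\tau p_1+b\,\tau(tp_2).
\]
So $E$ is an extension of the Carlitz module by itself. In particular it is abelian and uniformizable, and $p_1,p_2$ is an $F[t]$-basis of $P$. We have $\tau p_2=(t-\theta)p_2$ and $\tau p_1=(t-\theta)(p_1-tb\,p_2)$. In the dual basis, \eqref{eq:dual} gives
\[
\tau(v_1,v_2)=(t-\theta)^{-1}\bigl(v_1^{(1)}+tb\,v_2^{(1)},\ v_2^{(1)}\bigr).
\]
For $\fp\neq(\theta)$ the matrix of $\tau$ is invertible over $\Gamma_\fp$, so $V_\fp^\circ=\Gamma_\fp^2$.

Let $\fp=(\theta)$, and let $\operatorname{ord}$ be the valuation of $\Gamma$. We claim that $V^\circ_\fp=\Gamma\oplus\theta^2\Gamma$. The right-hand side is stable under $\tau$ because $2q\geq q+1$, so it lies in $V^\circ_\fp$. Conversely, let $(v_1,v_2)\in V_\fp^\circ$. The second coordinate shows that $\operatorname{ord}v_2\geq0$.

If $\operatorname{ord}v_2\geq2$, then $(v_1,0)\in V_\fp^\circ$, which gives $\operatorname{ord}v_1\geq0$. Otherwise, multiplying by $\theta$ if necessary, we may assume that $\operatorname{ord}v_2=1$. Then $tb\,v_2^{(1)}$ has valuation $-1$, whereas $v_1^{(1)}$ is zero or has valuation divisible by $q$. So the first coordinate of $\tau(v_1,v_2)$ has negative valuation, and the second has valuation $q\geq2$. This contradicts the previous case, and the claim is proved.

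By Lemma~\ref{lem:bounded}, $M_\cO=\cO[t]\oplus\theta^2\cO[t]$. Hence $P_\cO$ is generated over $\cO[t]$ by $p_1=x_1$ and $\theta^{-2}p_2=x_2/\theta$. The subgroup $\cO\times\theta\cO$ is stable under $\phi_t$, so Proposition~\ref{prop:BW} gives
\[
E^{\mot}(\cO)=\cO\times\theta\cO\subsetneq\cO\times\cO=\cE(\cO).\qedhere
\]
\end{proof}

\end{document}
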